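\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Ct}{\mathrm{C}}
\newcommand{\Cz}{\mathrm{C}_0}
\newcommand{\Roe}{\mathrm{C}^*}
\newcommand{\Kom}{\mathfrak{K}}
\newcommand{\gotimes}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pext}{Pext}
\DeclareMathOperator{\Hom}{Hom}
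\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\title{Duality between coarse indices and slowly varying vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the coarse index is dual to the $\K$-theory of compactly supported vector bundles with small Lipschitz constant. On a proper metric space of bounded geometry, a $\K$-theory class has representatives of arbitrarily small Lipschitz constant if and only if it annihilates the kernel of the index map with coefficients. Dually, a coarse index is non-zero modulo $k$ if and only if this is witnessed by families of such bundles. The implications which produce bundles hold on every proper metric space.

As applications, a coarse index which is non-zero modulo some $k$ obstructs uniformly positive scalar curvature for all complete metrics with larger areas, and under bounded geometry the non-vanishing of coarse indices modulo a prime passes to products.
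\end{abstract}

\section{Introduction}

There are two classical ways of extracting large scale information from an elliptic operator on an open manifold. Following Gromov and Lawson \cite{GL83}, one can twist it by almost flat bundles which are trivial at infinity; this leads to the notion of $\K$-area \cite{Gro96,Han12}. Following Roe, one can form its coarse index in the $\K$-theory of the Roe algebra.

It is well understood how the first method feeds into the second. Enlargeable spin manifolds have non-zero higher indices \cite{HS06,HKRS08}. The co-assembly map of Emerson and Meyer \cite{EM06} produces $\K$-theory classes whose pairing with $\K$-homology factors through the coarse index, and the slant, cup and cap products of \cite{EWZ19,Wul20} refine this pairing. In all of these results one starts with a bundle and draws a conclusion about the index.

The opposite direction asks whether a non-zero index forces such bundles to exist. Existing constructions of the bundles depend on a global geometric hypothesis. Examples are non-positive curvature \cite{CGM93}, finite asymptotic dimension \cite{WXY24}, and coarse embeddability into Hilbert space \cite{EM06} or into suitable Banach spaces \cite{KY12,TY26}. Such hypotheses imply the coarse Novikov conjecture, at least rationally, and that conjecture has recently been disproved for spaces of bounded geometry \cite{OAI26}. The general question is therefore whether the two methods succeed and fail on the same classes. This paper answers it without any hypothesis of the above kind.

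Let $M$ be a proper metric space and $T$ a finite CW complex. An \emph{$\varepsilon$-Lipschitz family} is a continuous function $q$ from $M\times T$ to the projections in a matrix algebra, which is constant outside of a compact set and $\varepsilon$-Lipschitz in the $M$-variable for the operator norm. It defines a class $[q]\in\K^0(M\times T)$ in compactly supported $\K$-theory. We call a class \emph{slowly varying} if it has such a representative for every $\varepsilon>0$. For a separable $\Roe$-algebra $D$ we have the coarse index map and the index pairing
\begin{gather*}
\ind\colon\KK_*(\Cz(M),D)\to\K_*(\Roe(M;D))\,,\\
\langle-,-\rangle\colon\K^0(M\times T)\otimes\KK_*(\Cz(M),D)\to\K_*(\Ct(T)\otimes D)\,.
\end{gather*}
Our first result identifies the slowly varying classes as the annihilator of the kernel of the index map.

\begin{introthm}[cf.\ Theorem \ref{thm:annihilator}]\label{intro:annihilator}
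Let $M$ be a proper metric space and $y\in\K^0(M\times T)$. Assume that $\langle y,z\rangle=0$ for every separable commutative $D$ and every $z\in\KK_*(\Cz(M),D)$ with $\ind(z)=0$. Then $y$ is slowly varying. If $M$ has bounded geometry, then the converse is also true.
\end{introthm}

In particular, the usual route from almost flat bundles to the coarse Novikov conjecture can be reversed. If a uniformly contractible manifold of bounded geometry satisfies that conjecture with commutative coefficients, then all of its $\K$-theory is slowly varying (Corollary \ref{cor:Novikov}).

Our second result is the dual statement, which concerns a single $\K$-homology class.

\begin{introthm}[cf.\ Theorem \ref{thm:detection}]\label{intro:detection}
Let $M$ be a proper metric space, $z\in\KK_*(\Cz(M),D)$ and $k\geq2$. If $\ind(z)$ is not divisible by $k$, then for every $\varepsilon>0$ there is an $\varepsilon$-Lipschitz family $q$ such that $\langle[q],z\rangle$ is not divisible by $k$. If $M$ has bounded geometry, then the converse is also true.

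If $z\in\K_0(M)$ and some homomorphism $\K_0(\Roe(M))\to\Z$ does not vanish on $\ind(z)$, then for every $\varepsilon>0$ there is a single $\varepsilon$-Lipschitz bundle which pairs non-trivially with $z$.
\end{introthm}

On a Riemannian manifold, an $\varepsilon$-Lipschitz projection has curvature of order $\varepsilon^2$. So the last assertion deduces infinite $\K$-area of a $\K$-homology class from its coarse index.

Bundles have two advantages over the Roe algebra. Their curvature only depends on areas, and they can be multiplied. This has consequences in which no bundles appear.

\begin{introthm}[cf.\ Theorems \ref{thm:area} and \ref{thm:products}]\label{intro:applications}
\
\begin{enumerate}
\item Let $(M,g)$ be a complete spin manifold whose Dirac operator has a coarse index which is not divisible by some $k$. Then no complete metric $g'$ with $g'\geq g$ on $\Lambda^2TM$ has uniformly positive scalar curvature.
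\item Let $M,M'$ have bounded geometry, let $z\in\K_*(M)$, $z'\in\K_*(M')$ and let $p$ be a prime. If neither $\ind(z)$ nor $\ind(z')$ is divisible by $p$, then neither is $\ind(z\times z')$.
\end{enumerate}
\end{introthm}

Functoriality of the Roe algebra gives the first part only if $g'\geq g$ on $TM$. Earlier results in the direction of the second part assume that one factor is detected by the stable Higson corona \cite{EWZ19} or that the factors admit fibred coarse embeddings into Hilbert space \cite{GLW26}.

The idea of the proofs is as follows. Consider the space $Q_R$ of probability measures on a net in $M$ for which all $1$-Lipschitz maps into Hilbert space have variance at most $R^2$. The index map factors through the $\K$-homology of $Q_R$. The main step, Theorem \ref{thm:realization}, is that every $\K$-theory class of $Q_R$ restricts to a class on $M$ which has a representative of Lipschitz constant $O(1/R)$. We assign to each measure $\mu$ a Lipschitz map $f_\mu$ into a Euclidean space which has almost maximal variance. Then we ask $\mu$ to live where $f_\mu$ is almost as close as possible to a given vector $a$. This equation for $(\mu,a)$ does not involve any point $m\in M$, so it costs nothing in the Lipschitz constant. The point $m$ enters only through the Bott element of $(a-f_\mu(m))/R$. The two conditions together force $\mu$ into $Q_{O(R)}$, and they have total degree one.

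Several ingredients have precedents. Families of Lipschitz maps into Euclidean spaces go back to \cite{CGM93}, and $\K$-theory with Lipschitz control is developed in \cite{WXY24}. The opposition between Hilbert-valued Lipschitz maps and Poincar\'e inequalities is the subject of \cite{Tes09}; see also \cite{BGL26} for expanders as an obstruction to Property (H). Rank one projections attached to expanders and measured expanders appear in \cite{HLS02,LSZ23}. The operator-valued Lipschitz function in Lemma \ref{lem:distance} is in the spirit of \cite{KW12}.

The results have some limits. The passage to residues modulo $k$ cannot be avoided, and the converse in Theorem \ref{intro:detection} fails without bounded geometry (Remark \ref{rem:sharp}). We do not show that the representatives for different $\varepsilon$ can be chosen compatibly, as would be needed to lift a slowly varying class to the stable Higson corona. We also make no claim about classes outside of the image of the index map.

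Section \ref{sec:framework} fixes the framework. The spaces $Q_R$ are studied in Section \ref{sec:measures} and the bundles are constructed in Section \ref{sec:bundles}. Section \ref{sec:pairing} provides the pairing needed for the converse implications. Theorems \ref{intro:annihilator} and \ref{intro:detection} are proved in Section \ref{sec:duality} and Theorem \ref{intro:applications} in Section \ref{sec:applications}.

\section{Framework and standing assumptions}\label{sec:framework}

Throughout, $M$ is a proper metric space with a base point $o$, coefficient algebras $D$ are separable and $T$ is a finite CW complex. We fix a subset $X\subset M$ whose bounded subsets are finite and such that the open unit balls around its points cover $M$.

We say that $M$ has \emph{bounded geometry} if, after rescaling the metric, $X$ can be chosen such that its balls of radius $r$ have at most $N_r<\infty$ points for every $r$. In this case we make such a choice. Rescaling does not affect the theorems of the introduction.

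Let $\Prob(X)\subset\ell^1(X)$ be the space of probability measures. A partition of unity gives a continuous map
\[\kappa\colon M\to\Prob(X)\]
such that $\kappa(m)$ is supported in the open unit ball around $m$. For $\mu\in\Prob(X)$ let $P(\mu)$ be the projection onto the unit vector $\sqrt\mu\in\ell^2(X)$. It depends norm continuously on $\mu$.

We realize the Roe algebra $\Roe(M;D)$ as the norm closure of the $X\times X$-matrices over $\Kom\otimes D$ which have finite propagation and act boundedly on the Hilbert module $\ell^2(X)\otimes\ell^2\otimes D$. It is functorial in $D$ and contains $\Kom(\ell^2(X))\otimes\Kom\otimes D$ as an ideal. Matrices over $D$ are regarded as matrices over $\Kom\otimes D$ by means of a rank one projection.

By Higson's theorems \cite{Hig87,Hig88}, every stable and split exact functor from separable $\Roe$-algebras to abelian groups extends uniquely to Kasparov's category. Natural transformations between such functors commute with all $\KK$-morphisms. This applies to $D\mapsto\K_0(\Roe(M;D))$: stability is clear, and a splitting can be applied entrywise. Morphisms of odd degree are treated by suspending $D$.

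The coarse index is natural in $D$. It takes the identity of $\Cz(M)$ to the class of the projection $P\circ\kappa\in\Roe(M;\Cz(M))$, so
\begin{equation}\label{eq:index}
\ind(z)=z_*[P\circ\kappa]\qquad\text{for all }z\in\KK_*(\Cz(M),D)\,.
\end{equation}

\begin{defn}
An \emph{$\varepsilon$-Lipschitz family} over $M$ with parameter space $T$ is a continuous projection-valued function $q\colon M\times T\to M_N(\C)$ such that
\[\|q(m,t)-q(m',t)\|\leq\varepsilon\,d(m,m')\]
and such that $q$ equals a constant projection $e$ outside of a compact set. We write $[q]\in\K^0(M\times T)$ for the class of the formal difference of $q$ and $e$.
\end{defn}

Odd $\K$-theory is included in this definition by multiplying $T$ with a circle.

We shall use the standard estimate
\begin{equation}\label{eq:calculus}
\|\psi(S)-\psi(S')\|\leq C_\psi\|S-S'\|
\end{equation}
for bounded self-adjoint operators $S,S'$ and smooth compactly supported $\psi$. It follows from Fourier inversion. In particular, a self-adjoint function $q'$ with $\|q'^2-q'\|\leq1/8$ can be \emph{rounded} to its spectral projection for $[1/2,\infty)$, and this multiplies Lipschitz constants by at most a universal factor.

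\section{Measures of bounded spread}\label{sec:measures}

In this section we enlarge $M$ to a family of locally compact spaces through which the index map factors. For $\mu\in\Prob(X)$ and a Hilbert-valued function $f$ on $M$ we write
\[\Var_\mu(f)=\tfrac12\iint\|f(x)-f(x')\|^2\,d\mu(x)\,d\mu(x')=\inf_a\int\|f-a\|^2\,d\mu\,.\]

\begin{defn}
The \emph{spread} $\sigma(\mu)\in[0,\infty]$ is the supremum of $\Var_\mu(f)^{1/2}$ over all $1$-Lipschitz maps $f\colon M\to\ell^2$. For $R\geq1$ we let
\[Q_R=\{\mu\in\Prob(X)\mid\sigma(\mu)\leq R\}\qquad\text{and}\qquad\varrho(\mu)=\int d(o,x)\,d\mu(x)\,.\]
\end{defn}

\begin{lem}
The function $\varrho\colon Q_R\to[0,\infty)$ is continuous and proper. Hence $Q_R$ is second countable and locally compact, and $\kappa$ is a proper map $M\to Q_R$.
\end{lem}

\begin{proof}
For $\mu\in Q_R$ the function $d(o,-)$ has variance at most $R^2$. So $\varrho(\mu)$ is finite and
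\begin{equation}\label{eq:Chebyshev}
\mu\{x\mid|d(o,x)-\varrho(\mu)|>r\}\leq R^2/r^2\,.
\end{equation}
By Fatou's lemma, $\sigma$ and $\varrho$ are lower semicontinuous, so the set $\{\mu\in Q_R\mid\varrho(\mu)\leq b\}$ is closed in $\Prob(X)$. Its elements have second moments at most $b^2+R^2$. Therefore it is compact and $\varrho$ is continuous on it.

By \eqref{eq:Chebyshev}, $\varrho$ is bounded on each of the open sets $\{\mu\in Q_R\mid\mu(x)>\delta\}$ with $x\in X$ and $\delta>0$. These cover $Q_R$, so $\varrho$ is continuous. Finally, $\sigma(\kappa(m))\leq1$ and $|\varrho(\kappa(m))-d(o,m)|\leq1$.
\end{proof}

The next estimate is the reason why the following sections do not need bounded geometry.

\begin{lem}\label{lem:distance}
For all $r>0$, the distance from $P(\mu)$ to the operators of propagation at most $r$ on $\ell^2(X)$ is at most $2\sigma(\mu)/r$.
\end{lem}

\begin{proof}
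These operators form a weak-$*$ closed subspace. By the Hahn--Banach theorem it suffices to bound $|\mathrm{tr}(SP(\mu))|$ for operators $S$ of trace norm at most $1$ whose entries $S_{xy}$ vanish for $d(x,y)\leq r$.

Factoring $S$ into two Hilbert--Schmidt operators, we obtain vectors with $S_{xy}=\langle\alpha_x,\beta_y\rangle$, $\sum\|\alpha_x\|^2\leq1$ and $\sum\|\beta_y\|^2\leq1$. The trace then equals $\langle\alpha,\beta\rangle$, where
\[\alpha=\sum_x\sqrt{\mu(x)}\,\alpha_x\quad\text{and}\quad\beta=\sum_y\sqrt{\mu(y)}\,\beta_y\]
have norm at most $1$.

For $m\in M$ let $E_s(m)$ be the projection onto the span of all $\beta_y$ with $d(m,y)\leq s$, and put
\[F(m)=\frac1r\int_0^rE_s(m)\,ds\,.\]
We have $F(x)\alpha_x=0$ and $F(y)\beta_y=\beta_y$. The inequality $E_s(m)\leq E_{s+d(m,m')}(m')$ implies $F(m)\leq F(m')+d(m,m')/r$. By symmetry, $F$ is $1/r$-Lipschitz in operator norm.

With $\bar F=\int F\,d\mu$ we obtain
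\begin{align*}
\langle\alpha,\beta\rangle&=\langle\alpha,\bar F\beta\rangle+\langle(1-\bar F)\alpha,\beta\rangle\\
&=\sum_x\sqrt{\mu(x)}\,\langle\alpha_x,(\bar F-F(x))\beta\rangle+\sum_y\sqrt{\mu(y)}\,\langle(F(y)-\bar F)\alpha,\beta_y\rangle\,.
\end{align*}
By the Cauchy--Schwarz inequality the two sums are bounded by $\Var_\mu(F(-)\beta)^{1/2}$ and $\Var_\mu(F(-)\alpha)^{1/2}$, respectively. Both are at most $\sigma(\mu)/r$.
\end{proof}

\begin{lem}\label{lem:factorization}
The function $P$ is a projection in $\Roe(M;\Cz(Q_R))$. Consequently, the index map is the composition of
\[\kappa_*\colon\KK_*(\Cz(M),D)\to\KK_*(\Cz(Q_R),D)\]
with the homomorphism $w\mapsto w_*[P]$.
\end{lem}

\begin{proof}
Fix $r>0$. For $\mu\in Q_R$, Lemma \ref{lem:distance} gives an operator of propagation at most $r$ within distance $3R/r$ of $P(\mu)$. Let $A_\mu$ be its compression to the finite set $\{x\mid|d(o,x)-\varrho(\mu)|\leq r\}$. By \eqref{eq:Chebyshev}, this compression changes $P(\mu)$ by at most $2R/r$, so $\|P(\mu)-A_\mu\|\leq5R/r$.

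Choose a neighborhood of $\mu$ on which $\|P-A_\mu\|<6R/r$ and $|\varrho-\varrho(\mu)|<1$. A locally finite partition of unity subordinate to these neighborhoods combines the $A_\mu$ into a norm continuous function $A$ on $Q_R$. It has propagation at most $r$ and satisfies $\|P-A\|\leq6R/r$. Its $(x,y)$-entry vanishes unless $\varrho\leq d(o,x)+r+1$, so all entries lie in $\Cz(Q_R)$.

Letting $r\to\infty$ proves the first claim. The second follows from \eqref{eq:index}.
\end{proof}

\section{Slowly varying bundles from a fixed point equation}\label{sec:bundles}

This section is devoted to our main construction.

\begin{thm}\label{thm:realization}
There is a universal constant $C$ with the following property. For every proper metric space $M$, every $L\geq1$ and every $y\in\K^0(Q_{6L}\times T)$, the class $\kappa^*y\in\K^0(M\times T)$ is represented by a $C/L$-Lipschitz family.
\end{thm}

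We fix $L$ and $y$ and write $Q=Q_{6L}$. By the Atiyah--J\"anich theorem, $y$ is the index of a norm continuous family $s(\mu,t)$, $(\mu,t)\in Q\times T$, of odd self-adjoint operators on a graded Hilbert space. We may assume that $s^2-1$ is compact and that, for some $b>0$, we have $s(\mu,t)^2=1$ whenever $\varrho(\mu)\geq b$.

Let $M_0$ be the closed ball of radius $b+7L$ around $o$. Let $X_0$ be the finite set of points of $X$ within distance $b+7L+1$ of $o$, and let
\[\Delta=\Prob(X_0)\subset\R^{X_0}\,.\]
Then $\kappa(M_0)\subset\Delta$. We equip $\R^{X_0}$ with the Euclidean norm.

\begin{lem}\label{lem:selection}
There are $\lambda>0$, an integer $n$ with $n+|X_0|$ even, and a continuous map $\R^{X_0}\times M\to\R^n$, $(\mu,m)\mapsto f_\mu(m)$, which is bounded on $\R^{X_0}\times M_0$, such that:
\begin{enumerate}
\item each $f_\mu$ is $2$-Lipschitz and has the first coordinate $d(o,-)$;
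\item $\Var_\nu(f_\mu)\geq\sigma(\nu)^2-2$ whenever $\nu\in\Delta$ and $\|\mu-\nu\|\leq1/\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $\mu\mapsto\Var_\mu(f)$ with $f$ $1$-Lipschitz are equicontinuous on $\Delta$, so $\sigma$ is continuous on $\Delta$. Hence $\Delta$ has a finite open cover $U_1,\dots,U_l$ with $1$-Lipschitz maps $f_i\colon M\to\ell^2$ such that $\Var_\mu(f_i)>\sigma(\mu)^2-1$ for $\mu\in U_i$. After composing $f_i$ with the orthogonal projection onto the span of $f_i(X_0)$, we may assume that it takes values in a finite dimensional space.

Choose a subordinate partition of unity $\varphi_1,\dots,\varphi_l$. For $\mu\in\Delta$ put
\[f_\mu=\big(d(o,-),\sqrt{\varphi_1(\mu)}\,f_1,\dots,\sqrt{\varphi_l(\mu)}\,f_l\big)\,,\]
adding a zero coordinate if the parity requires it. This map is $\sqrt2$-Lipschitz and satisfies $\Var_\mu(f_\mu)\geq\sigma(\mu)^2-1$.

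Uniform continuity on $\Delta\times\Delta$ provides $\lambda$ such that the second property holds for $\mu\in\Delta$. We extend to all $\mu\in\R^{X_0}$ by the nearest point retraction onto $\Delta$, which does not increase the distance to any $\nu\in\Delta$.
\end{proof}

Let $W=\R^{X_0}\times\R^n$. For $w=(\mu,a)\in W$ let $h(w)\in\Delta$ be the normalization of the non-zero function
\[X_0\ni x\longmapsto\max\Big(0,\;1+\min_{x'\in X_0}\|f_\mu(x')-a\|-\|f_\mu(x)-a\|\Big)\,.\]
The map $h\colon W\to\Delta$ is continuous. For $m\in M_0$ and $\tau\in[0,1]$ we define
\begin{align*}
\nu_\tau(m,w)&=(1-\tau)\,h(w)+\tau\,\kappa(m)\in\Delta\,,\\
V_\tau(m,w)&=\Big(\lambda\big(\mu-\nu_\tau(m,w)\big),\ \tfrac1L\big(a-f_\mu(m)\big)\Big)\in W\,.
\end{align*}
Thus $V_\tau(m,-)$ is a uniformly bounded perturbation of a linear isomorphism. The next lemma locates its approximate zeros.

\begin{lem}\label{lem:zeros}
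If $\|V_\tau(m,w)\|\leq1$, then $\nu=\nu_\tau(m,w)$ lies in $Q$ and $|\varrho(\nu)-d(o,m)|\leq5L$.
\end{lem}

\begin{proof}
We have $\|a-f_\mu(m)\|\leq L$. Some point of $X_0$ lies within distance $1$ of $m$, so the minimum in the definition of $h(w)$ is at most $L+2$. Every $x$ in the support of $h(w)$ therefore satisfies $\|f_\mu(x)-a\|\leq L+3$, and hence
\[\|f_\mu(x)-f_\mu(m)\|\leq2L+3\leq5L\,.\]
The same bound holds on the support of $\kappa(m)$, and thus on the support of $\nu$.

Its first coordinate gives the estimate for $\varrho(\nu)$. Since $\|\mu-\nu\|\leq1/\lambda$, Lemma \ref{lem:selection} yields
\[\sigma(\nu)^2\leq\Var_\nu(f_\mu)+2\leq25L^2+2\leq36L^2\,.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realization}]
We first construct an operator family representing the product of $\kappa^*y$ with the Bott class. Then we turn it into a Lipschitz projection, and finally we remove the variable $w$.

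\emph{Step 1.} Extend the restriction of $s$ to the closed subset $(\Delta\cap Q)\times T$ to a norm continuous family $\tilde s$ of odd self-adjoint operators on $\Delta\times T$. This is possible by the vector-valued Tietze theorem. The extension need not consist of Fredholm operators.

Let $c$ denote the self-adjoint Clifford multiplication of the even dimensional space $W$ on its graded spinor space. On $M_0\times T\times W$ we define
\[S_\tau(m,t,w)=c\big(V_\tau(m,w)\big)\gotimes1+1\gotimes\tilde s\big(\nu_\tau(m,w),t\big)\,.\]
The two summands anticommute, so
\[S_\tau^2=\|V_\tau\|^2+1\gotimes\tilde s(\nu_\tau,t)^2\,.\]
Lemma \ref{lem:zeros} now has two consequences.
\begin{itemize}
\item We have $S_\tau^2\geq1$ modulo compact operators everywhere. Indeed, either $\|V_\tau\|\geq1$, or $\nu_\tau\in Q$ and $\tilde s(\nu_\tau,t)=s(\nu_\tau,t)$.
\item We have $S_\tau^2\geq1$ unless $\|V_\tau\|<1$ and $\varrho(\nu_\tau)<b$. These two conditions confine $w$ to a fixed bounded set and imply $d(o,m)<b+5L$.
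\end{itemize}
Thus $S_\tau$ has an index with compact support in $\{d(o,m)<b+7L\}\times T\times W$. Its extension by zero is a class in $\K^0(M\times T\times W)$ which is independent of $\tau$.

For $\tau=1$ the second summand is $s(\kappa(m),t)$. It is independent of $w$, Fredholm for all $m$, and an involution for $d(o,m)\geq b+1$. We can therefore deform $V_1$ linearly to the map $(\mu,a)\mapsto(\lambda\mu,a/L)$ without losing the Fredholm property or the compact support. The resulting family represents the exterior product of $\kappa^*y$ with the Bott class of $W$. Hence so does $S=S_0$.

\emph{Step 2.} Since $\nu_0(m,w)=h(w)$ does not depend on $m$, we have
\begin{equation}\label{eq:Lipschitz}
\|S(m,t,w)-S(m',t,w)\|=\tfrac1L\|f_\mu(m)-f_\mu(m')\|\leq\tfrac2L\,d(m,m')\,.
\end{equation}
This estimate involves neither $\lambda$ nor the dimension of $W$.

Let $\epsilon$ be the grading operator. Fix once and for all a smooth odd function $\chi\colon\R\to[-1,1]$ which equals $1$ on $[1,\infty)$, and put
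\[p=\tfrac12\big(1+\epsilon\cos(\pi\chi(S))+\sin(\pi\chi(S))\big)\,,\qquad e=\tfrac12(1-\epsilon)\,.\]
Since $\epsilon$ commutes with the cosine term and anticommutes with the sine term, $p$ is a projection. The functions $1+\cos(\pi\chi)$ and $\sin(\pi\chi)$ vanish outside of $(-1,1)$. By Step 1, $p-e$ is therefore a compactly supported function with values in the compact operators. The class $[p]-[e]$ is the index of $S$.

By \eqref{eq:calculus} and \eqref{eq:Lipschitz}, $p$ is $C_1/L$-Lipschitz in $m\in M_0$ for a universal constant $C_1\geq1$. We extend it by $e$ to all of $M$. The Lipschitz bound persists, because $\|p-e\|\leq1$ and the support of $p-e$ has distance at least $L$ from $M\setminus M_0$.

\emph{Step 3.} The inverse of Bott periodicity is induced by an asymptotic morphism consisting of completely positive contractions $\phi_\hbar\colon\Cz(W)\to\Kom$, $\hbar\to0$. One may take Berezin--Toeplitz quantization; see \cite{Gue03}. We apply it to $p-e\in\Cz(W)\otimes\Cz(M\times T)\otimes\Kom$ and obtain the self-adjoint function
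\[p_\hbar=1\otimes e+(\phi_\hbar\otimes\id)(p-e)\]
on $M\times T$. It equals $1\otimes e$ outside of a compact set, and $\|p_\hbar^2-p_\hbar\|\to0$. As $\phi_\hbar$ is completely contractive, $p_\hbar$ is still $C_1/L$-Lipschitz in $m$.

Fix a small $\hbar$. The values of $p_\hbar-1\otimes e$ form a compact set of compact operators. So there is a finite rank projection which commutes with $1\otimes e$ and acts on all of them as the identity, up to an arbitrarily small error. Compress $p_\hbar$ to its range and round the result. This gives a $C/L$-Lipschitz family with a universal constant $C$, and by Step 1 its class is $\kappa^*y$.
\end{proof}

\begin{rem}
The relation between the scale of $Q_R$ and the Lipschitz constant is optimal up to a universal factor. If $q$ is an $\varepsilon$-Lipschitz family, then $\bar q(\mu)=\int q\,d\mu$ satisfies
\[\|\bar q(\mu)-\bar q(\mu)^2\|=\Big\|\int(q-\bar q(\mu))^2\,d\mu\Big\|\leq\varepsilon^2\sigma(\mu)^2\,.\]
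For $\varepsilon R\leq1/4$, rounding $\bar q$ therefore extends $[q]$ to $Q_R\times T$.
\end{rem}

\section{Pairing with the Roe algebra}\label{sec:pairing}

The converse implications rest on a sequential version of the pairing in \cite{EM06}. We include the proof because we need coefficients and varying parameter spaces.

\begin{lem}\label{lem:pairing}
Let $M$ have bounded geometry and let $q_j$ be a $1/j$-Lipschitz family with parameter space $T_j$ for each $j\geq1$. Then for each $D$ there is a homomorphism
\[\theta_D\colon\K_*(\Roe(M;D))\to\prod_j\K_*(\Ct(T_j)\otimes D)\Big/\bigoplus_j\K_*(\Ct(T_j)\otimes D)\]
which takes $\ind(z)$ to the class of the sequence $(\langle[q_j],z\rangle)_j$, for all $z\in\KK_*(\Cz(M),D)$.
\end{lem}

\begin{proof}
We regard $q_j$ as a function from $M$ to $B_j=M_{N_j}(\Ct(T_j))$, with value $e_j$ at infinity. Its restriction to $X$ is a diagonal multiplier of $\Roe(M;D)\otimes B_j$.

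If $A\in\Roe(M;D)$ has propagation at most $r$, then $[A\otimes1,q_j]$ has entries $A_{xy}\otimes(q_j(y)-q_j(x))$. At most $N_r$ of them are non-zero in each row and column, so
\[\|[A\otimes1,q_j]\|\leq N_r\,r\,\|A\|/j\,.\]
Hence $A\mapsto((A\otimes1)q_j)_j$ and $A\mapsto(A\otimes e_j)_j$ define two $*$-homomorphisms
\[\Roe(M;D)\to\prod_j\Roe(M;D)\otimes B_j\Big/\bigoplus_j\Roe(M;D)\otimes B_j\,.\]
As $q_j-e_j$ has finite support in $X$, they agree modulo the ideal formed by the algebras $\Kom(\ell^2(X))\otimes\Kom\otimes D\otimes B_j$. This quasi-homomorphism induces $\theta_D$.

The maps $\theta_D$ are natural in $D$, and their target is a stable and split exact functor. So they commute with $\KK$-morphisms. By \eqref{eq:index} it remains to show that $\theta_{\Cz(M)}$ maps $[P\circ\kappa]$ to $([q_j])_j$.

Since $\kappa(m)$ is supported in the unit ball around $m$, we have
\[\big\|\big(P(\kappa(m))\otimes1\big)q_j-P(\kappa(m))\otimes q_j(m)\big\|\leq1/j\]
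for all $m\in M$. Thus the image of $[P\circ\kappa]$ is represented by the pairs of projections $P(\kappa(m))\otimes q_j(m)$ and $P(\kappa(m))\otimes e_j$. The range of $P\circ\kappa$ is a line bundle trivialized by $\sqrt\kappa$, so these pairs represent $[q_j]$.
\end{proof}

\section{The duality theorems}\label{sec:duality}

We can now combine the previous sections.

\begin{thm}\label{thm:annihilator}
Let $y\in\K^0(M\times T)$ and consider the following statements.
\begin{enumerate}
\item[(a)] For all separable commutative $D$ and all $z\in\KK_*(\Cz(M),D)$ with $\ind(z)=0$ we have $\langle y,z\rangle=0$.
\item[(b)] The class $y$ is slowly varying.
\end{enumerate}
Then \textup{(a)} implies \textup{(b)}. If $M$ has bounded geometry, then \textup{(b)} implies \textup{(a)}, even for non-commutative $D$.
\end{thm}

\begin{proof}
Assume (a), let $L\geq1$ and put $Q=Q_{6L}$. Let $D$ be the mapping cone of $\kappa^*\colon\Cz(Q)\to\Cz(M)$, which is separable and commutative. The inclusion of the suspension of $\Cz(M)$ into $D$ defines a class $z\in\KK_1(\Cz(M),D)$. It satisfies $\kappa_*z=0$, and the Puppe sequence
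\[\K^0(Q\times T)\xrightarrow{\kappa^*}\K^0(M\times T)\xrightarrow{\langle-,z\rangle}\K_1(\Ct(T)\otimes D)\]
is exact.

Lemma \ref{lem:factorization} shows that $\ind(z)=0$. Hence $\langle y,z\rangle=0$, and $y$ lies in the image of $\kappa^*$. By Theorem \ref{thm:realization} it has a $C/L$-Lipschitz representative. As $L$ was arbitrary, (b) follows.

Conversely, assume (b) and bounded geometry, and choose $1/j$-Lipschitz representatives $q_j$ of $y$. If $\ind(z)=0$, then by Lemma \ref{lem:pairing} the constant sequence $(\langle y,z\rangle)_j$ is eventually zero.
\end{proof}

Let $P_d(X)\subset\Prob(X)$ be the Rips complex, which consists of the measures whose support has diameter at most $d$. For $d\geq2$ it contains $\kappa(M)$. The index map factors through the coarse assembly map
\[\varinjlim_d\KK_*(\Cz(P_d(X)),D)\to\K_*(\Roe(M;D))\,.\]

\begin{cor}\label{cor:Novikov}
Assume that the coarse assembly map of $M$ is injective for all separable commutative $D$. Then every class in $\K^0(M\times T)$ which is pulled back from $P_d(X)\times T$ for all $d\geq2$ is slowly varying. If $M$ is a uniformly contractible manifold of bounded geometry, this applies to all classes.
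\end{cor}

\begin{proof}
A class $z$ with $\ind(z)=0$ vanishes in some Rips complex, so it pairs trivially with all classes pulled back from there. Theorem \ref{thm:annihilator} applies. In the uniformly contractible case, the usual skeleton by skeleton construction gives a proper left homotopy inverse to $\kappa\colon M\to P_d(X)$.
\end{proof}

For the second duality theorem we need a consequence of the universal coefficient theorem.

\begin{lem}\label{lem:UCT}
Let $Q$ be a second countable locally compact Hausdorff space and assume that $w\in\KK_*(\Cz(Q),D)$ is not divisible by $k$. Then there are a finite CW complex $T$ and $y\in\K^0(Q\times T)$ such that $\langle y,w\rangle$ is not divisible by $k$.
\end{lem}

\begin{proof}
Let $D_k=D\otimes\mathcal O_{k+1}$, where $\mathcal O_{k+1}$ is the Cuntz algebra. The exact sequence
\[\KK_*(A,D)\xrightarrow{k}\KK_*(A,D)\to\KK_*(A,D_k)\]
is natural in $A$. It shows that a class is divisible by $k$ if and only if its reduction to $D_k$ vanishes.

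The one-point compactification of $Q$ is the inverse limit of a sequence of finite pointed complexes. Correspondingly, $A=\Cz(Q)$ is the inductive limit of the algebras $A_j$ of functions on these complexes which vanish at the base point. By the Milnor sequence, the kernel of
\[\KK_*(A,D_k)\to\varprojlim_j\KK_*(A_j,D_k)\]
is a $\varprojlim^1$-term, and this term is isomorphic to $\Pext(\K_*(A),\K_*(D_k))$ up to a shift of degree \cite{Sch02}. The group $\K_*(D_k)$ is annihilated by $k^2$. Bounded groups are pure injective \cite{Fuc15}, so the kernel is zero. Hence the restriction $w_j$ of $w$ to some $A_j$ is not divisible by $k$.

Spanier--Whitehead duality \cite{KS19} provides a finite pointed complex $T$ and a class $u\in\K_0(A_j\otimes\Cz(T\setminus\{*\}))$ such that pairing with $u$ is an isomorphism
\[\KK_*(A_j,D)\cong\K_*(\Cz(T\setminus\{*\})\otimes D)\,.\]
The right hand side is a direct summand of $\K_*(\Ct(T)\otimes D)$. So the image $y$ of $u$ in $\K^0(Q\times T)$ has the required property.
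\end{proof}

\begin{thm}\label{thm:detection}
Let $z\in\KK_*(\Cz(M),D)$ and $k\geq2$.
\begin{enumerate}
\item If $\ind(z)$ is not divisible by $k$, then for every $\varepsilon>0$ there is an $\varepsilon$-Lipschitz family $q$ such that $\langle[q],z\rangle$ is not divisible by $k$.
\item If $M$ has bounded geometry, then the converse holds.
\item If $z\in\K_0(M)$ and there is a homomorphism $\varphi\colon\K_0(\Roe(M))\to\Z$ with $\varphi(\ind(z))\neq0$, then for every $\varepsilon>0$ there is an $\varepsilon$-Lipschitz family $q$, whose parameter space is a point, with $\langle[q],z\rangle\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
Given $\varepsilon$, choose $L\geq1$ with $C/L\leq\varepsilon$. Put $Q=Q_{6L}$ and $w=\kappa_*z$.

For the first part, Lemma \ref{lem:factorization} shows that $w$ is not divisible by $k$. Lemma \ref{lem:UCT} gives $y\in\K^0(Q\times T)$ such that $\langle\kappa^*y,z\rangle=\langle y,w\rangle$ is not divisible by $k$. By Theorem \ref{thm:realization}, $\kappa^*y$ has an $\varepsilon$-Lipschitz representative.

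For the second part, choose families $q_j$ as in the first part for $\varepsilon=1/j$. By Lemma \ref{lem:pairing}, $\theta_D(\ind(z))$ is not divisible by $k$. Hence neither is $\ind(z)$.

For the third part we use the universal coefficient sequence
\[0\to\Ext(\K^1(Q),\Z)\to\K_0(Q)\to\Hom(\K^0(Q),\Z)\to0\,.\]
Every $\Ext$-group is cotorsion, and a cotorsion group has no non-zero homomorphism to $\Z$ \cite{Fuc15}. The homomorphism $\K_0(Q)\to\Z$, $w'\mapsto\varphi(w'_*[P])$, does not vanish on $w$, so $w$ does not lie in the $\Ext$-term. Hence $\langle y,w\rangle\neq0$ for some $y\in\K^0(Q)$, and Theorem \ref{thm:realization} applies again.
\end{proof}

\begin{rem}\label{rem:sharp}
Both restrictions in the first two parts are necessary.

The open cone over a dyadic solenoid in $\R^3$ has bounded geometry, and its index map is an isomorphism \cite{HR95}. Its $\K$-homology contains the non-zero divisible group $\Ext(\Z[1/2],\Z)$, whose elements pair trivially with all families, because the groups $\K^*(T)$ are finitely generated. So a non-zero index need not be detected by any bundle.

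For the second part, consider Yu's example \cite{Yu98}, a coarse disjoint union of round spheres $S^{2n}$ whose radii $r_n$ tend to infinity with $r_n=o(n)$. The scalar curvature is uniformly positive, so the Dirac class has index zero. Nevertheless, the Bott projection of the $n$-th sphere has Lipschitz constant $O(1/r_n)$ and pairs with the Dirac class to $\pm1$.
\end{rem}

\section{Scalar curvature and products}\label{sec:applications}

In this last section we prove Theorem \ref{intro:applications}. The first result needs no assumption on the local geometry, and it allows for twisted coefficients such as the Mishchenko bundle.

\begin{thm}\label{thm:area}
Let $(M,g)$ be a connected complete spin manifold of dimension at least two. Let $z\in\KK_*(\Cz(M),D)$ be the class of its Dirac operator, twisted by a flat bundle of finitely generated projective Hilbert $D$-modules. Assume that $\ind(z)$ is not divisible by some $k\geq2$. If $g'$ is a complete metric with
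\[|v\wedge v'|_{g'}\geq|v\wedge v'|_g\]
for all pairs of tangent vectors at a common point, then $\inf\mathrm{scal}_{g'}\leq0$.
\end{thm}

\begin{proof}
Suppose that $\mathrm{scal}_{g'}\geq\delta>0$. By Theorem \ref{thm:detection} there is, for every $\varepsilon>0$, an $\varepsilon$-Lipschitz family $q$ over $(M,g)$ with $\langle[q],z\rangle\neq0$. Mollifying and rounding increases the Lipschitz constant by at most a universal factor. So we may assume that $q$ is smooth in the $M$-variable, with derivatives depending continuously on $t\in T$.

The induced connection on the range of $q(-,t)$ has curvature $R(v,v')=q[\partial_vq,\partial_{v'}q]q$. Evaluating on a $g$-orthonormal basis of a plane gives
\[\|R(v,v')\|\leq2\varepsilon^2|v\wedge v'|_g\leq2\varepsilon^2|v\wedge v'|_{g'}\,.\]
If $\varepsilon$ is small compared to $\delta$ and $\dim M$, then by the Lichnerowicz formula the Dirac operator of $g'$ remains invertible after twisting with $q(-,t)$, for all $t\in T$. The same holds for the constant projection $e$.

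The class $z$ does not depend on the metric. By the relative index theorem (\cite[Section 4]{GL83}, and \cite{Bun95} for $\Roe$-coefficients), $\langle[q],z\rangle$ is the difference of the indices of these two families of twisted operators. Both indices vanish, which is a contradiction.
\end{proof}

\begin{thm}\label{thm:products}
Let $M,M'$ be proper metric spaces of bounded geometry, $z\in\K_*(M)$, $z'\in\K_*(M')$ and $p$ a prime. If $\ind(z)$ and $\ind(z')$ are not divisible by $p$, then $\ind(z\times z')\in\K_*(\Roe(M\times M'))$ is not divisible by $p$.
\end{thm}

\begin{proof}
For projections $a,b$ in a unital $\Roe$-algebra put
\[U_b=\begin{pmatrix}b&1-b\\1-b&b\end{pmatrix}\,,\qquad\delta(a,b)=U_b\,\diag(a,1-b)\,U_b\,.\]
Then $\delta(a,b)$ is a projection which equals $\diag(1,0)$ if $a=b$, and $[\delta(a,b)]-[\diag(1,0)]=[a]-[b]$. Applied to functions, $\delta$ multiplies Lipschitz constants by at most $5$.

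Let $q,q'$ be $\varepsilon$-Lipschitz families as in the first part of Theorem \ref{thm:detection}, with parameter spaces $T,T'$ and values $e,e'$ at infinity. The projection
\[q''=\delta\big(\delta(q\otimes q',\,q\otimes e'),\ \delta(e\otimes q',\,e\otimes e')\big)\]
equals $\diag(1,0)$ wherever $q=e$ or $q'=e'$. It is therefore a $50\varepsilon$-Lipschitz family over $M\times M'$ with parameter space $T\times T'$, and it represents $[q]\times[q']$. Consequently
\[\langle[q''],z\times z'\rangle=\pm\langle[q],z\rangle\times\langle[q'],z'\rangle\,.\]

The tensor product of the two factors on the right is non-zero in $(\K^*(T)/p)\otimes(\K^*(T')/p)$, which is a tensor product of vector spaces. The K\"unneth map $\K^*(T)\otimes\K^*(T')\to\K^*(T\times T')$ is split injective \cite[Section 23.1]{Bla98}. Hence the pairing on the left is not divisible by $p$. As $\varepsilon$ was arbitrary, the second part of Theorem \ref{thm:detection} finishes the proof.
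\end{proof}

\begin{thebibliography}{HKRS08}
\small

\bibitem[BGL+26]{BGL26}
B.~M. Braga, C.~Gartland, G.~Lancien, P.~Motakis, E.~Perneck\'a and T.~Schlumprecht.
Expanders prevent Property (H). arXiv:2609.22416, 2026.

\bibitem[Bla98]{Bla98}
B.~Blackadar. \emph{$K$-theory for operator algebras}. Second edition, Cambridge University Press, 1998.

\bibitem[Bun95]{Bun95}
U.~Bunke. A $K$-theoretic relative index theorem and Callias-type Dirac operators. \emph{Math. Ann.} 303, 1995.

\bibitem[CGM93]{CGM93}
A.~Connes, M.~Gromov and H.~Moscovici. Group cohomology with Lipschitz control and higher signatures. \emph{Geom. Funct. Anal.} 3, 1993.

\bibitem[EM06]{EM06}
H.~Emerson and R.~Meyer. Dualizing the coarse assembly map. \emph{J. Inst. Math. Jussieu} 5, 2006.

\bibitem[EWZ19]{EWZ19}
A.~Engel, C.~Wulff and R.~Zeidler. Slant products on the Higson--Roe exact sequence. arXiv:1909.03777, 2019.

\bibitem[Fuc15]{Fuc15}
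L.~Fuchs. \emph{Abelian groups}. Springer, 2015.

\bibitem[GL83]{GL83}
M.~Gromov and H.~B. Lawson. Positive scalar curvature and the Dirac operator on complete Riemannian manifolds. \emph{Publ. Math. IH\'ES} 58, 1983.

\bibitem[GLW26]{GLW26}
L.~Guo, Z.~Luo and Q.~Wang. The coarse Novikov conjecture for finite products of fibred coarsely embeddable spaces. arXiv:2609.26643, 2026.

\bibitem[Gro96]{Gro96}
M.~Gromov. Positive curvature, macroscopic dimension, spectral gaps and higher signatures. In \emph{Functional analysis on the eve of the 21st century, Vol.~II}, Birkh\"auser, 1996.

\bibitem[Gue03]{Gue03}
E.~Guentner. Berezin quantization and $K$-homology. \emph{Comm. Math. Phys.} 240, 2003.

\bibitem[Han12]{Han12}
B.~Hanke. Positive scalar curvature, $K$-area and essentialness. In \emph{Global differential geometry}, Springer, 2012.

\bibitem[Hig87]{Hig87}
N.~Higson. A characterization of $KK$-theory. \emph{Pacific J. Math.} 126, 1987.

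\bibitem[Hig88]{Hig88}
N.~Higson. Algebraic $K$-theory of stable $C^*$-algebras. \emph{Adv. Math.} 67, 1988.

\bibitem[HKRS08]{HKRS08}
B.~Hanke, D.~Kotschick, J.~Roe and T.~Schick. Coarse topology, enlargeability, and essentialness. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 41, 2008.

\bibitem[HLS02]{HLS02}
N.~Higson, V.~Lafforgue and G.~Skandalis. Counterexamples to the Baum--Connes conjecture. \emph{Geom. Funct. Anal.} 12, 2002.

\bibitem[HR95]{HR95}
N.~Higson and J.~Roe. On the coarse Baum--Connes conjecture. In \emph{Novikov conjectures, index theorems and rigidity, Vol.~2}, Cambridge University Press, 1995.

\bibitem[HS06]{HS06}
B.~Hanke and T.~Schick. Enlargeability and index theory. \emph{J. Differential Geom.} 74, 2006.

\bibitem[KS19]{KS19}
J.~Kaminker and C.~Schochet. Spanier--Whitehead $K$-duality for $C^*$-algebras. \emph{J. Topol. Anal.} 11, 2019.

\bibitem[KW12]{KW12}
G.~Kuperberg and N.~Weaver. A von Neumann algebra approach to quantum metrics. \emph{Mem. Amer. Math. Soc.} 215, 2012.

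\bibitem[KY12]{KY12}
G.~Kasparov and G.~Yu. The Novikov conjecture and geometry of Banach spaces. \emph{Geom. Topol.} 16, 2012.

\bibitem[L\v SZ23]{LSZ23}
K.~Li, J.~\v Spakula and J.~Zhang. Measured asymptotic expanders and rigidity for Roe algebras. \emph{Int. Math. Res. Not.}, 2023.

\bibitem[OAI26]{OAI26}
OpenAI. A counterexample to the coarse Novikov conjecture. Preprint, github.com/openai/math, September 2026.

\bibitem[Sch02]{Sch02}
C.~Schochet. The fine structure of the Kasparov groups II: topologizing the UCT. \emph{J. Funct. Anal.} 194, 2002.

\bibitem[Tes09]{Tes09}
R.~Tessera. Coarse embeddings into a Hilbert space, Haagerup property and Poincar\'e inequalities. \emph{J. Topol. Anal.} 1, 2009.

\bibitem[TY26]{TY26}
G.~Tian and G.~Yu. Embedding complexity into the universal Banach space and the strong Novikov conjecture. arXiv:2605.12930, 2026.

\bibitem[Wul20]{Wul20}
C.~Wulff. Secondary cup and cap products in coarse geometry. arXiv:2012.11296, 2020.

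\bibitem[WXY24]{WXY24}
J.~Wang, Z.~Xie and G.~Yu. Decay of scalar curvature on uniformly contractible manifolds with finite asymptotic dimension. \emph{Comm. Pure Appl. Math.} 77, 2024.

\bibitem[Yu98]{Yu98}
G.~Yu. The Novikov conjecture for groups with finite asymptotic dimension. \emph{Ann. of Math.} 147, 1998.

\end{thebibliography}

\end{document}
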